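\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rk}

\title{Asymptotics of simply typable lambda terms:\\
the forest of types, a weighted code and condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(S_n\) count the closed \(\lambda\)-terms of size \(n\) that have a simple
type, variables having size zero. We prove
\[
S_n=\Bigl(\frac{4n}{3e\,W(n)}\Bigr)^{n}
\exp\Bigl(\frac{n\log\log\log n}{3\log n}+O\Bigl(\frac n{\log n}\Bigr)\Bigr),
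\]
where \(W\) is Lambert's function. A uniform closed term is therefore typable
with probability \(3^{-n+o(n)}\); when variables have size one, the probability
is \(3^{-n/2+o(n)}\). The estimate also holds for typable normal forms and for
the terms of any fixed inhabited type. In a random typable term, two thirds of
the bound variables have one and the same type, and two thirds of the arguments
condense on long spines. The proof has three parts:
(i) the graph joining each type to its domain is a forest, and the resulting
quadratic inequality gives the constant \(4/3\);
(ii) a weighted code counts the terms compatible with a finite sketch of a
typing;
(iii) a stability argument determines how many sketches matter, which gives the
second term.
\end{abstract}

\section{Introduction and main result}

A \(\lambda\)-term is a variable, an abstraction \(\lambda x.M\) or an
application \(M\,M'\); bound variables are taken up to renaming. Simple types
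are built from atoms with the arrow \(\to\). We write \(\sigma^a\to\tau\) for
\(\sigma\to\cdots\to\sigma\to\tau\) with \(a\) copies of \(\sigma\). A
\emph{typing} of a closed term gives a type to every node, subject to three
rules. All occurrences of a bound variable \(x\) have the same type
\(\Gamma(x)\). If \(M\) has type \(\tau\), then \(\lambda x.M\) has type
\(\Gamma(x)\to\tau\). If \(M\,M'\) has type \(\tau\) and \(M'\) has type
\(\tau'\), then \(M\) has type \(\tau'\to\tau\). A term is \emph{typable} if it
has a typing. Typable terms are the proofs of minimal implicational logic, with
the formulas erased.

A term with \(N\) variable occurrences and \(k\) abstractions has \(N-1\)
applications. Its size is
\[
n=\kappa N+k-1,
\]
where \(\kappa=1\) if variables have size zero and \(\kappa=2\) if all nodes
have size one. We treat both conventions. Let \(L_n\) be the number of closed
terms of size \(n\), and \(S_n\) the number of typable ones. Let \(W(n)\) be the
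positive solution of \(We^W=n\).

\begin{theorem}\label{thm:intro}
As \(n\to\infty\),
\[
S_n=\Bigl(\frac{4n}{3e\,W(n)}\Bigr)^{n/\kappa}
\exp\Bigl(\frac{n\log\log\log n}{3\log n}+O\Bigl(\frac n{\log n}\Bigr)\Bigr).
\]
The same estimate holds for typable closed terms in \(\beta\)-normal form, and
for the closed terms of any fixed inhabited type. Moreover
\[
\frac{S_n}{L_n}=3^{-n/\kappa}
\exp\Bigl(\frac{n\log\log\log n}{3\log n}+O\Bigl(\frac n{\log n}\Bigr)\Bigr).
\]
\end{theorem}

This follows from an estimate that does not depend on the notion of size. Let
\(S(N,k)\) count the typable closed terms with \(N\) occurrences and \(k\)
abstractions. Throughout, \(\nu=N/k\).

\begin{theorem}\label{thm:biv}
Uniformly for \(3k\le N\le k^2\),
\[
S(N,k)=\Bigl(\frac{4k}3\Bigr)^{N}(\log\nu)^{k/3}\,e^{O(k)} .
\]
The same estimate holds for normal forms.
\end{theorem}

A subterm that is not the function part of an application is a \emph{spine}
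\(H\,M_1\cdots M_j\), with \(j\ge0\) and a head \(H\) that is a variable or an
abstraction. The argument \(M_i\) has \emph{index} \(i\). A term has \(N-1\)
arguments in all.

\begin{theorem}\label{thm:shape}
Fix \(\alpha,\eta\in(0,1)\). Let \(\nu\to\infty\) with \(N\le k^2\), and take
a uniform term among those counted by \(S(N,k)\). With probability tending to
\(1\):
\begin{enumerate}
\item[(a)] in every typing of the term there is a type \(\sigma\) such that the
proportion of bound variables of type \(\sigma\) is within \(\eta\) of
\(\frac23\), and the proportion with a type \(\sigma^a\to\tau\),
\(a\ge(\log\nu)^{1-\alpha}\), is within \(\eta\) of \(\frac13\);
\item[(b)] the proportion of arguments of index greater than
\(\lceil100\log\nu\rceil\) is within \(\eta\) of \(\frac23\).
\end{enumerate}
The same holds for a uniform typable closed term of size \(n\to\infty\), for
which \(\nu\) is of order \(\log n\) with probability tending to \(1\).
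\end{theorem}

\paragraph{Related work.}
Linear and affine terms are always typable \cite{Hindley}, so they can be
counted without looking at types. Bodini, Gardy and Jacquot \cite{BGJ13} found
their asymptotic number, and Bodini \cite{B26} recently found that of linear
normal forms. These classes are very small: there are at most
\(n^{n/(\kappa+1)+o(n)}\) closed linear terms of size \(n\), against
\(n^{n/\kappa+o(n)}\) closed terms. Bounds on \(L_n\) are given in
\cite{David} for \(\kappa=1\) and in \cite{BGGJ13} for \(\kappa=2\). David et
al.\ \cite{David} proved that almost every closed term is strongly normalising
when \(\kappa=1\), and asked for the density of typable terms. That question was
studied by exhaustive generation and sampling in \cite{GL13,Tarau}. Asymptotic
results on typed terms exist in models with exponential growth: typable terms
have density zero for the unary de~Bruijn size \cite{BGLZ}, and \cite{AKST}
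studies typed terms with bounded order, arity and number of variables. We know
of no earlier determination of the growth rate of \(S_n\) or of \(S_n/L_n\).

Three of our tools are classical. The quadratic inequality is the bipartite case
of the Motzkin--Straus bound \cite{MS}, and the counting principle of
Section~\ref{sec:code} is Kraft's inequality. The idea of putting about
\(n/\log n\) abstractions on top of an abstraction-free body comes from the
lower bound of \cite{David}.

\paragraph{Outline.}
Section~\ref{sec:forest} defines sketches and proves the quadratic inequality.
Section~\ref{sec:lower} constructs enough typable normal forms for the lower
bound. Section~\ref{sec:code} bounds the number of terms that fit one sketch,
and Section~\ref{sec:stab} chooses a sketch for each typing. The three theorems
are proved in Section~\ref{sec:main}, and Section~\ref{sec:open} lists what
remains open. Logarithms are natural, and \(C\) is an absolute constant that may
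change from line to line. No attempt is made to optimise numerical constants.

\section{The forest of types}\label{sec:forest}

The \emph{domain} of \(\tau'\to\tau\) is \(\dom(\tau'\to\tau)=\tau'\). Joining
every arrow type to its domain gives a forest, whose roots are the atoms. In a
typed application, the types of the function and of the argument are adjacent in
this forest. The \emph{class} of a type is its distance to the root modulo
\(6\). Its \emph{parity} is the parity of its class.

\begin{definition}
A \emph{sketch} on the variables \([k]=\{1,\dots,k\}\) consists of a finite set
of \emph{colours}, each with a class in \(\mathbb Z/6\), and, for every
\(x\in[k]\), of a \emph{length} \(J_x\ge1\) and a list of colours
\[
c_{x,0},\ s_{x,0},\ c_{x,1},\ \dots,\ s_{x,h-1},\ c_{x,h},\qquad h=h_x\le J_x,
\]
such that the class of \(c_{x,j}\) is the class of \(s_{x,j}\) plus one.
The \emph{trees} of the sketch are defined recursively: if \(j\le h_x\) and
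\(M_i\) is a tree of colour \(s_{x,i-1}\) for \(1\le i\le j\), then
\(x\,M_1\cdots M_j\) is a tree of colour \(c_{x,j}\). It \emph{requires} the
colour \(s_{x,j}\) if \(j<h_x\), and it is \emph{full} if \(j=J_x\).
\end{definition}

Sketches arise from typings as follows. Choose a length for each bound variable,
and colour the types so that two types of the same colour have the same class.
Let \(\Gamma_j(x)\) be the type of \(x\) applied to \(j\) arguments. Take for
\(c_{x,j}\) the colour of \(\Gamma_j(x)\), and for \(s_{x,j}\) the colour of
\(\dom\Gamma_j(x)\). The list stops at \(j=J_x\), or earlier if \(\Gamma_j(x)\)
is an atom.

Give weight \(z/k\) to each variable occurrence, and give a tree the product of
these weights. Let \(G\) be the total weight of all trees. Let \(G_0\) and
\(G_1\) be the weights of the trees of even and of odd colour, and \(F\) the
weight of the full trees. We also need trees in which any argument, at any
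depth, may be replaced by a \emph{wildcard} \(*\) of weight \(\beta\). The
corresponding totals are written \(G(\beta)\), \(G_0(\beta)\), \(G_1(\beta)\)
and \(F(\beta)\); the wildcard alone is not counted. All these quantities are
power series in \(z\) and \(\beta\) with nonnegative coefficients, hence convex
in each variable.

Call two trees \(f,g\) \emph{compatible} if \(f\,g\) or \(g\,f\) is a tree.

\begin{lemma}\label{lem:quad}
Let \(z\le0.8\) and \(\beta\le0.01\). In every sketch,
\[
G(\beta)\le1.2,\qquad G_0(\beta),\,G_1(\beta)\le0.82,\qquad
F(\beta)\le0.83^{\min_xJ_x}.
\]
For \(\beta=0\), let \(D\) be the weight of the incompatible pairs formed by an
even and an odd tree. Then
\begin{equation}\label{eq:quad}
G=z+G_0G_1-D,\qquad G\le2-2\sqrt{1-z}.
\end{equation}
In particular \(G\le1\) at \(z=\frac34\).
\end{lemma}

\begin{proof}
A tree is a variable, or \(f\,*\) with \(f\) a tree, or \(f\,g\) with \(f\) and
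\(g\) trees. In the last case the class of \(f\) is that of \(g\) plus one. So
\(f\) and \(g\) have opposite parities, and \(g\,f\) is not a tree. Trees of the
last kind are therefore in bijection with compatible unordered pairs. This gives
\[
G(\beta)\le z+G_0(\beta)G_1(\beta)+\beta G(\beta)
\le z+\tfrac14G(\beta)^2+\beta G(\beta).
\]
The same inequalities hold with trees of at most \(r+1\) leaves on the left and
trees of at most \(r\) leaves on the right. Since \(0.8+0.36+0.012<1.2\),
induction on \(r\) gives \(G(\beta)\le1.2\). For \(\beta=0\) it gives
\(G\le2-2\sqrt{1-z}\), the least solution of \(G=z+G^2/4\), and the bijection
gives the identity in \eqref{eq:quad}.

Next,
\((1-G_0(\beta))(1-G_1(\beta))\ge1-z-\beta G(\beta)\ge0.188\). The two factors
cannot both be negative, because \(G(\beta)<2\). So each is at least \(0.188\).
Finally, each argument of a tree contributes a factor at most \(0.82+\beta\),
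which bounds \(F(\beta)\).
\end{proof}

\section{The lower bound}\label{sec:lower}

The value \(z=\frac34\) is attained by first-order variables, provided that one
further variable collects a long sequence of partial applications.

\begin{proposition}\label{prop:lower}
For \(3k\le N\le k^2\), there are at least
\((4k/3)^N(\log\nu)^{k/3}C^{-k}\) typable closed normal forms with \(N\)
occurrences and \(k\) abstractions.
\end{proposition}

\begin{proof}
Put \(h=k-1\) and note that \(\nu\le k\). We use the normal forms
\begin{equation}\label{eq:flat}
\lambda y.\lambda x_1\ldots\lambda x_h.\ y\,M_1\cdots M_m,
\end{equation}
where the \(M_j\) contain neither \(y\) nor an abstraction. Such a term is
typable as soon as all the \(M_j\) are typable with common types for the
\(x_i\), because the type of \(y\) can be chosen last. If \(\nu\) is bounded,
the \(h^{N-1}\) terms in which every \(M_j\) is a variable suffice. So assume
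that \(\nu\) is large.

\emph{Weights.} Let \(I\) be the set of integers in
\([\frac12\log_2\nu,\frac34\log_2\nu]\). Choose arities \(a_i\in I\) for
\(i\le h/3\), and put \(a_i=0\) for \(i>h/3\). Give \(x_i\) the type
\(o^{a_i}\to o\), with \(o\) an atom, and give its occurrences the weight
\(z/h\). The weight \(T\) of the abstraction-free terms of type \(o\) is the
least nonnegative solution of
\[
T=z\,\Phi(T),\qquad \Phi(T)=\frac1h\sum_iT^{a_i}.
\]
The weight of all well-typed abstraction-free terms, of any type, is
\[
G=\frac zh\sum_i(1+T+\cdots+T^{a_i})=\frac{z-T^2}{1-T}.
\]
So \(G=1\) when \(z=1-T+T^2\).

For \(|T-\frac12|\le\nu^{-1/4}\) we have \(\Phi(T)=\frac23+O(\nu^{-1/2})\) and
\(\Phi'(T)=o(1)\). The function \(T/(1-T+T^2)\) has value \(\frac23\) and slope
\(\frac43\) at \(\frac12\). Hence it equals \(\Phi(T)\) at some
\(T=\frac12+O(\nu^{-1/2})\). Fix this \(T\) and put
\[
z=1-T+T^2=\tfrac34+(T-\tfrac12)^2=\tfrac34+O(1/\nu).
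\]
As \(\Phi\) is convex and \(z\Phi'(T)<1\), this \(T\) is the least solution.
The weights now form a probability distribution on well-typed terms. Its number
of leaves \(X\) has mean
\[
\mathbb EX=z\frac{dG}{dz}
=\frac z{1-T}+\frac{1-2T}{1-T}\cdot\frac T{1-z\Phi'(T)}=\frac32+o(1)\le1.6 .
\]

\emph{Sampling.} Draw \(M_1,M_2,\dots\) independently from this distribution.
Let \(u_r\) be the probability that some initial segment has exactly \(r\)
leaves in total. The renewal identity
\(\sum_{j=0}^ru_{r-j}\,\mathbb P(X>j)=1\) gives \(u_r\ge2-\mathbb EX\ge0.4\).

By Markov's inequality, the first \(\lfloor N/20\rfloor\) terms have at least
\(N\) leaves with probability at most \(0.08\). Say that \(x_i\), \(i\le h/3\),
is \emph{witnessed} if one of these first terms is \(x_i\) applied to \(a_i\)
arguments. One draw has this form with probability
\(zT^{a_i}/h\ge\nu^{-3/4}/(4k)\). So \(x_i\) is unwitnessed with probability at
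most \(\exp(-\nu^{1/4}/100)\). By Markov's inequality again, more than
\(k/\log\nu\) variables are unwitnessed with probability at most \(0.1\).

Thus, with probability at least \(0.2\), an initial segment
\((M_1,\dots,M_m)\) has exactly \(N-1\) leaves and witnesses all but at most
\(k/\log\nu\) of the variables. Each such sequence has probability
\((z/h)^{N-1}\). Their number is therefore at least
\(0.2\,(h/z)^{N-1}\ge(4k/3)^NC^{-k}\).

\emph{Varying the arities.} There are at least \((\log\nu)^{k/3}C^{-k}\) arity
vectors. The arity of a witnessed variable can be read from the term: it is the
largest number of arguments that the variable receives. Hence one term
\eqref{eq:flat} is obtained from at most \(2^k|I|^{k/\log\nu}\le C^k\) vectors.
\end{proof}

\section{A weighted code}\label{sec:code}

We use the following form of Kraft's inequality. Suppose that objects are built
by successive choices, and that the weights of the options available at any step
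add up to at most \(1\). Then the products of these weights, over all completed
objects, add up to at most \(1\).

\subsection{Untyped terms}

Let \(L(N,k)\) count all closed terms with \(N\) occurrences and \(k\)
abstractions. The following estimate is needed for comparison, and its proof is
a model for the typed case.

\begin{lemma}\label{lem:untyped}
\(\displaystyle\frac1N\binom{2N-2}{N-1}k^N\le L(N,k)\le(4k)^N(4e)^k\).
\end{lemma}

\begin{proof}
The lower bound counts the terms with all abstractions on top. For the upper
bound, replace each abstraction by a hole and regard its body as a new piece.
Build the term piece by piece, in breadth-first order. A piece with \(d\)
variables in scope is a binary tree whose leaves are variables or holes. Give a
variable the weight \(1/(4k)\) and a hole the weight \((k-d)/(4k)\). The
possible leaves then have total weight \(\frac14\), and the possible pieces have
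total weight \(\frac12\). The \(i\)-th hole to appear has \(d\le i-1\). So the
hole weights of a term have product at least \(k!/(4k)^k\ge(4e)^{-k}\), and
Kraft's inequality applies.
\end{proof}

\subsection{Terms that fit a sketch}

Let \(t\) be a closed term with a typing, a colouring and lengths \(J_x\). Cut
it into \emph{pieces} by two rules.
\begin{itemize}
\item A spine \((\lambda x.M)\,M_1\cdots M_j\), \(j\ge0\), is replaced by a
\emph{hole}. Each of \(M,M_1,\dots,M_j\) starts a new piece.
\item A spine \(x\,M_1\cdots M_j\) with \(j>J_x\) is replaced by
\(x\,M_1\cdots M_{J_x}\), marked with a \emph{star}. Each \(M_i\) with \(i>J_x\)
starts a new piece.
\end{itemize}
List the pieces in breadth-first order and read each of them from left to right.
Number the abstractions \(1,\dots,k\) in the order in which their holes appear.
The typing then defines a sketch on \([k]\), and we say that \(t\) \emph{fits}
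this sketch. Let \(m(t)\) be the number of pieces.

Put \(K=10^4\).

\begin{proposition}\label{prop:code}
Consider a sketch whose lengths are all at least \(K\). Let \(0.7\le z\le0.8\)
and \(0.99\le y\le1.01\), and assume that
\[
y\,(G+KF)\le1 .
\]
Then, summing over the terms with \(N\) occurrences and \(k\) abstractions that
fit the sketch,
\[
\sum_ty^{m(t)}\le C^k\,(k/z)^N .
\]
\end{proposition}

\begin{proof}
\emph{Weights of pieces.} All nodes of a piece have the same set \(V\) of
variables in scope. Give weight \(z/k\) to an occurrence, \(30\) to a star, and
\[
\theta=10^{-5}(k-|V|)/k
\]
to a hole. Call a piece or subpiece \emph{wild} if it is a hole or if its root
spine is starred. A piece that is not wild is a tree of the sketch with
wildcards, each wildcard being replaced by a wild subpiece. A starred piece has
the same form, with a full tree.

We first allow all \(k\) variables, keeping the value of \(\theta\). Put
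\(\beta=2(\theta+30F)\), so that \(\beta\le4\cdot10^{-5}\). Convexity on
\([0,0.01]\) and Lemma~\ref{lem:quad} give
\[
G(\beta)\le G+120\beta,\qquad G_e(\beta)\le G_e+120\beta\quad(e=0,1),\qquad
F(\beta)\le F+100\cdot0.83^K\beta .
\]
Hence \(\theta+30F(\beta)\le\beta\). By induction on the nesting depth of stars,
the wild pieces have total weight at most \(\beta\). All pieces together thus
have weight at most \(G+121\beta\le G+KF+242\,\theta\).

Now include one factor \(y\) in the weight of each piece. We draw two
conclusions.

(A) Let \(X\) be a set of variables that contains \([k]\setminus V\). Exclude the
pieces consisting of a single variable of \(X\). Since
\(\theta\le10^{-5}|X|/k\), the remaining pieces with scope \(V\) have weight at
most
\[
y\bigl(G+KF+242\,\theta-z|X|/k\bigr)\le1-\frac{|X|}{2k}.
\]

(B) The pieces that are wild or have a colour of parity \(e\) have weight at most
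\(b_e=y(G_e+0.005)\), whatever the scope. Here \(b_0,b_1\le0.84\) and
\(b_0+b_1\le1.02\). Therefore
\begin{equation}\label{eq:shared}
b_0^r+b_1^r\le1.02\cdot0.84^{\,r-1}\le0.93^{\,r}\qquad(r\ge2).
\end{equation}

\emph{Plans.} For each term, fix a typing by which it fits the sketch. Rank its
variables from \(1\) to \(k\) by decreasing size of their types, breaking ties
arbitrarily, and put \(l(x)=\lfloor\log_2\rk(x)\rfloor\). If a single variable
\(x'\) is an argument of \(x\), then \(\Gamma(x')\) is a proper subterm of
\(\Gamma(x)\). So \(x'\) lies outside the set
\[
X_x=\{x\}\cup\{x':l(x')<l(x)\},\qquad |X_x|=2^{l(x)}>\tfrac12\rk(x).
\]

A \emph{slot} is a pair \((x,i)\) with \(i>J_x\). It is \emph{private} if exactly
one occurrence of \(x\) has an argument of index \(i\), and \emph{shared} if at
least two do. All arguments in one slot have the same type. The \emph{plan} of
the term consists of:
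\begin{enumerate}
\item the map \(l\);
\item the number of arguments of each hole;
\item for each \(x\), the numbers \(j_1,\dots,j_s\ge1\) of arguments cut off at
the successive stars with head \(x\);
\item for each shared slot, the parity of its type.
\end{enumerate}

Given the plan, a term is built by choosing its pieces in order. When a piece is
chosen, its position and its scope are known. By (A) and (B), the options have
total weight at most
\[
\begin{array}{ll}
1&\text{at the root and in the body of an abstraction,}\\
1-(k-i+1)/(2k)&\text{in an argument of the \(i\)-th hole,}\\
1-\epsilon_x,\quad\epsilon_x=2^{l(x)}/(2k),&\text{in a private slot of \(x\),}\\
b_e&\text{in a shared slot of parity \(e\).}
\end{array}
\]
The second line holds because the \(i\)-th hole has at most \(i-1\) variables in
scope. The third uses \(X=X_x\cup([k]\setminus V)\). The plan determines how many
positions of each kind are filled. Divide each weight by the bound for its
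position and apply Kraft's inequality. It follows that the terms with a given
plan have total weight at most the product of these bounds.

\emph{Summing over plans.} The weight of a term is \(y^{m(t)}(z/k)^N\) times the
weights of its stars and holes. We divide by the latter and sum over plans.

The \(i\)-th hole has weight at least \(10^{-5}(k-i+1)/k\). Summing over its
number of arguments gives a factor \(2k/(k-i+1)\). So the holes contribute at
most \(C^k(k^k/k!)^2\le C^k\).

Now fix \(l\) and a variable \(x\). By \eqref{eq:shared}, the sum over parities
leaves a factor \(0.93\) for each argument in a shared slot. All arguments in
private slots belong to one star, for which \(j_i\) is largest. Since
\(\sum_{j\ge1}0.93^j<14\), the variable \(x\) contributes at most
\[
1+\sum_{s\ge1}s\,30^{-s}\,14^{s-1}\sum_{j\ge1}\max(0.93,\,1-\epsilon_x)^j
\le\frac C{\epsilon_x}.
\]
The product over \(x\) is at most \((4Ck)^k/k!\), which is again \(e^{O(k)}\).
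Finally, the number of maps \(l\) is at most
\[
\prod_{i:\,2^i\le k}\binom k{2^i}\le\prod_{i:\,2^i\le k}(ek/2^i)^{2^i}\le C^k.
\qedhere
\]
\end{proof}

\section{Stability and the choice of a sketch}\label{sec:stab}

In this section \(N\le k^2\), \(\nu\) is larger than a suitable absolute
constant, and
\[
J=\lceil100\log\nu\rceil,\qquad\varepsilon=\nu^{-1/4}.
\]
Thus \(J\ge K\) and \(0.83^J\le\nu^{-18}\). Weights are taken at \(z=\frac34\)
unless stated otherwise.

The \emph{exact sketch} of a typing has all lengths equal to \(J\) and uses the
types themselves as colours. Its trees are called exact. Let \(T_\tau\) be the
weight of the exact trees of type \(\tau\), and let \(G^*=\sum_\tau T_\tau\).
By Lemma~\ref{lem:quad}, \(G^*\le1\). The typing is \emph{tight} if
\(G^*\ge1-\varepsilon^2\), and \emph{loose} otherwise. There are too many exact
sketches to sum over, so we replace each of them by a coarser one.

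\subsection{Loose typings}

\begin{lemma}\label{lem:loose}
At most \((4k/3)^N\) of the terms counted by \(S(N,k)\) have a loose typing.
\end{lemma}

\begin{proof}
Give its own colour to each type with \(T_\tau>1/\nu\). Within each class, group
the other types greedily, closing a group when its weight reaches \(1/\nu\). Use
these groups as colours. Each group has weight at most \(2/\nu\), and there are
at most \(2\nu+6\) colours in all. Keep the lengths equal to \(J\).

Every exact tree is a tree of the new sketch. Let \(\Delta\) be the weight of the
other trees. Each of them is an application \(f\,g\). Those in which \(f\) or
\(g\) is not exact have weight at most \(0.82\,\Delta\), by the pairing in
Lemma~\ref{lem:quad}. In the remaining ones \(g\) has the required colour but the
wrong type, so this colour is a group. They have weight at most \(2G^*/\nu\).
Hence \(\Delta\le12/\nu\), and the new sketch has
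\(G\le1-\frac12\varepsilon^2\).

By convexity in \(z\) and the bound \(G\le1.2\) at \(z=0.8\), raising \(z\) by
\(\xi\le0.05\) raises \(G\) by at most \(24\,\xi\). So \(G+KF\le1\) at
\(z=\frac34+\varepsilon^2/100\). By Proposition~\ref{prop:code} with \(y=1\), the
sketch is fitted by at most \(C^k(4k/3)^N(1+\varepsilon^2/75)^{-N}\) terms. There
are \(\exp(O(k\log^2\nu))\) possible sketches, while
\(N\varepsilon^2=k\sqrt\nu\).
\end{proof}

\subsection{Tight typings}

In a tight typing, choose a type \(\sigma\) of largest weight and put
\(p=T_\sigma\). The neighbours of \(\sigma\) in the forest are the types with
domain \(\sigma\) and, if \(\sigma\) is an arrow, the type
\(\sigma^-=\dom\sigma\). Call a type \emph{stray} if it is neither \(\sigma\) nor
a neighbour of \(\sigma\). Let \(a(\tau)\) be the largest \(a\) such that \(\tau\)
has the form \(\sigma^a\to\tau'\), and put \(a_x=\min(a(\Gamma(x)),J)\).

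\begin{lemma}\label{lem:star}
In a tight typing, \(p\) and the weights \(G_0^*,G_1^*\) of the even and of the
odd types are \(\frac12+O(\varepsilon)\). The stray types have weight
\(O(\varepsilon)\). Moreover
\begin{equation}\label{eq:budget}
\sum_x\bigl(1-2^{-a_x}\bigr)\le\frac k3+C\varepsilon k .
\end{equation}
\end{lemma}

\begin{proof}
The exact trees that are applications have weight
\(G^*-\frac34\ge\frac14-\varepsilon^2\). Hence
\[
Q:=\sum_{\tau\text{ an arrow}}T_\tau\,T_{\dom\tau}\ge\tfrac14-\varepsilon^2 .
\]
The sum \(Q\) runs over the edges of the forest. Move the root of the component
of \(\sigma\) to \(\sigma\), and charge each edge to its endpoint farther from
the root. No type is charged twice, \(\sigma\) is not charged, and the other
endpoint has weight at most \(p\). So \(Q\le p(1-p)\), which gives
\(|p-\frac12|\le\varepsilon\).

Let \(b\) be the weight of the stray types whose parity is opposite to that of
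\(\sigma\). Then \(Q\le G_0^*G_1^*-pb\). As \(G_0^*+G_1^*\le1\), this gives
\(|G_e^*-\frac12|\le\varepsilon\) and \(b\le\varepsilon^2/p\). The stray types
with the parity of \(\sigma\) then have weight at most \(2\varepsilon\).

For \(j<a_x\), the exact trees \(x\,M_1\cdots M_j\) have weight
\(\frac3{4k}p^j\), and their type is not \(\sigma\). Therefore
\begin{equation}\label{eq:children}
\frac3{4k}\sum_x\sum_{j<a_x}p^j\le1-p .
\end{equation}
Since \(\sum_{j<a}p^j=2(1-2^{-a})+O(\varepsilon)\) uniformly in \(a\), we get
\eqref{eq:budget}.
\end{proof}

The next lemma says that the vector \((a_x)\) determines a usable sketch, up to
\(C^k\) choices.

\begin{lemma}\label{lem:tight}
Let \(\mathcal A\subset\{0,\dots,J\}^k\) be invariant under permutations of the
coordinates. Among the terms counted by \(S(N,k)\), at most
\(|\mathcal A|\,C^k(4k/3)^N\) have a tight typing with \((a_x)\in\mathcal A\).
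\end{lemma}

\begin{proof}
Use at most eleven colours:
\begin{itemize}
\item one for each of \(\sigma\), \(\sigma^-\) and \(\sigma^+=\sigma\to\sigma\);
\item two for the other types \(\tau\) with domain \(\sigma\), according to
whether \(a(\tau)\) is even or odd;
\item six for the stray types, according to their class.
\end{itemize}
At first all lengths are \(J\). This sketch contains the exact trees and has
\(G\le1\). So its non-exact trees have weight at most \(\varepsilon^2\), and the
estimates of Lemma~\ref{lem:star} remain true for it. In particular the weight
\(R\) of its stray trees is \(O(\varepsilon)\). Let \(\phi k\) be the number of
variables whose type is not \(\sigma\), \(\sigma^-\) or \(\sigma^+\).

\emph{Step 1: every colour other than \(\sigma\) has weight at most
\(\frac12-\frac\phi6+O(\varepsilon)\).} This is clear for stray colours. The
colours \(\sigma^\pm\) have weight at most \(1-p-\frac34\phi\), because the
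\(\phi k\) variables are themselves trees of other colours.

Let \(w\) be the exact weight of one of the two remaining colours. Apply its
exact trees that are not full to exact trees of type \(\sigma\). The resulting
trees have weight at least \(p(w-\nu^{-18})\). Their type is not \(\sigma\),
since \(\sigma^+\) has its own colour. Their colour is not the original one,
since \(a(\tau)\) has dropped by one. Hence \(p+w+p(w-\nu^{-18})\le1\), and
\(w\le\frac13+O(\varepsilon)\).

\emph{Step 2: if \(\phi\ge1/\log\nu\), then \(G\le1-\phi R/18\).} Count classes
from that of \(\sigma\), so that only stray colours have a class outside
\(\{0,\pm1\}\). Let \(f\) be a stray tree. A tree compatible with \(f\) either
has the colour that \(f\) requires, which is not \(\sigma\), or requires the
colour of \(f\). A tree of the second kind is stray or has colour \(\sigma^-\).
The colour \(\sigma^-\) is possible only if \(f\) has class \(-2\), and then any
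colour required by \(f\) has class \(-3\) and is stray.

So in all cases, by Step~1, the trees compatible with \(f\) have weight at most
\(\frac12-\frac\phi6+O(\varepsilon)\). The trees of parity opposite to \(f\) have
weight \(\frac12+O(\varepsilon)\). As \(\varepsilon=o(1/\log\nu)\), those
incompatible with \(f\) have weight at least \(\phi/12\). Summing over \(f\)
counts each incompatible pair at most twice, so \(D\ge\phi R/24\) in
\eqref{eq:quad}. Hence
\[
\tfrac14(1-G)(3-G)=\tfrac34+\tfrac14G^2-G\ge\phi R/24,
\]
which proves the claim.

\emph{Step 3: shortening the lists.} Put
\[
b=\lceil2K\log(2/\phi)\rceil\ \text{ if }\phi\ge1/\log\nu,\qquad
b=J\ \text{ otherwise.}
\]
For each \(x\) such that \(a_x<J\) and \(\Gamma_{a_x}(x)\) is stray, change the
length to \(J_x=\min(J,a_x+b)\). All lengths remain at least \(K\), and \(G\)
does not increase.

A full tree now either has \(J\) arguments, or is a stray tree applied to \(b\)
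further arguments. The first kind has weight at most \(\nu^{-18}\). The second
kind has to be considered only if \(\phi\ge1/\log\nu\), and then has weight at
most \(0.83^bR\le\phi R/(18K)\). By Step~2, the shortened sketch satisfies
\(G+KF\le1+K\nu^{-18}\).

Replace \(z=\frac34\) by \(z=\frac34(1-1/\nu)\). Every weight is multiplied by at
most \(1-1/\nu\), so that \(G+KF\le1\). By Proposition~\ref{prop:code}, the
shortened sketch is fitted by at most \(C^k(4k/3)^N\) terms.

\emph{Step 4: counting the sketches.} Fix \((a_x)\in\mathcal A\). Specify
\(\phi\), the class of \(\sigma\), and the lists of length \(J\) that variables
of type \(\sigma\) and \(\sigma^-\) would have. This leaves at most
\((k+1)C^J\le C^k\) choices, because \(\nu\le k\).

In the list of \(x\), the required colours \(s_{x,j}\) with \(j<a_x\) are all
\(\sigma\). The colours \(c_{x,j}\) with \(j<a_x-1\) alternate between the two
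colours defined by \(a(\tau)\). So there are at most \(C\) possibilities for the
list up to \(c_{x,a_x}\). If \(a_x=J\), the list ends there. If
\(\Gamma_{a_x}(x)\) is \(\sigma\) or \(\sigma^-\), the rest of the list is already
known. Otherwise \(\Gamma_{a_x}(x)\) is stray and there are at most \(C^b\)
continuations. The last case concerns at most \(\phi k\) variables, and
\(b\phi=O(1)\) for both choices of \(b\). Hence each vector \((a_x)\) gives at
most \(C^k\) sketches.
\end{proof}

\section{Asymptotics and typical structure}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:biv}]
The lower bound, for normal forms as well, is Proposition~\ref{prop:lower}. For
bounded \(\nu\), the upper bound follows from Lemma~\ref{lem:untyped}. Let
\(\nu\) be large and put \(\Lambda=\log\nu\). By Lemmas~\ref{lem:loose},
\ref{lem:star} and~\ref{lem:tight}, it remains to show that at most
\(C^k\Lambda^{k/3}\) vectors in \(\{0,\dots,J\}^k\) satisfy \eqref{eq:budget}.

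For \(0\le\alpha<1\) and \(0\le a\le J\), define
\[
\omega_\alpha(a)=\Lambda^{-(1-\alpha)(1-2^{-a})}\times
\begin{cases}1&\text{if }a<\Lambda^{1-\alpha},\\
\Lambda^{-\alpha}&\text{if }a\ge\Lambda^{1-\alpha}.\end{cases}
\]
We have \(\omega_\alpha(0)=1\). For \(1\le a\le\log_2\log\Lambda\), we have
\(\omega_\alpha(a)\le\Lambda^{-(1-\alpha)/2}\). For larger \(a\), we have
\(\Lambda^{2^{-a}}\le e\), so \(\omega_\alpha(a)\) is at most
\(e\Lambda^{-(1-\alpha)}\) in the first case and at most \(e/\Lambda\) in the
second. Since \(J=O(\Lambda)\),
\begin{equation}\label{eq:omega}
\sum_{a=0}^J\omega_\alpha(a)\le C_\alpha ,
\end{equation}
with \(C_\alpha\) depending only on \(\alpha\). A vector satisfying
\eqref{eq:budget} has
\(\prod_x\omega_0(a_x)\ge\Lambda^{-k/3-C\varepsilon k}\), and
\(\Lambda^{\varepsilon}\) is bounded. Now \eqref{eq:omega} with \(\alpha=0\)
gives the required count.
\end{proof}

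\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Put \(W=W(n)\) and \(k_0=n/W=e^W\). For \(k=rk_0\),
\begin{equation}\label{eq:saddle}
(n-k)\log k=n(W-1)+n(\log r-r+1)-k\log r ,
\end{equation}
and \(-k\log r\le k_0\). Recall that \(N=(n+1-k)/\kappa\).

By Lemma~\ref{lem:untyped} and \eqref{eq:saddle}, there is a constant \(r_0\)
such that the closed terms with \(r\notin[1/r_0,r_0]\) number at most
\begin{equation}\label{eq:outside}
e^{-2n}\Bigl(\frac{4n}{eW}\Bigr)^{n/\kappa}
\end{equation}
for large \(n\). Indeed \(\log r-r+1\) tends to \(-\infty\) at both ends, and the
factor \((4e)^k\) is \(e^{o(rn)}\).

For \(r\in[1/r_0,r_0]\), the ratio \(\nu\) is of order \(\log n\), and
Theorem~\ref{thm:biv} applies. With \(\ell=\log\log\log n\), it gives
\[
\log S(N,k)=\frac n\kappa\Bigl(W-1+\log\frac43\Bigr)
+\frac n\kappa(\log r-r+1)+\frac{rk_0\ell}3+O(k_0).
\]
On this interval \(\log r-r+1\le-c(r-1)^2\) for some \(c>0\). So the two middle
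terms add up to at most \(k_0\ell/3+O(k_0^2\ell^2/n)=k_0\ell/3+o(k_0)\). They
reach \(k_0\ell/3+O(k_0)\) for an admissible \(k=k_0+O(1)\). The contribution
\eqref{eq:outside} is negligible in comparison, because \(\log3<2\).

Since \(e^{W-1}=n/(eW)\) and \(k_0\ell=n\ell/\log n+o(n/\log n)\), summing over
\(k\) proves the estimate for \(S_n\). The same computation applies to normal
forms. With Lemma~\ref{lem:untyped} in place of Theorem~\ref{thm:biv}, it gives
\(L_n=(4n/(eW))^{n/\kappa}e^{O(n/\log n)}\), and hence the ratio \(S_n/L_n\).

Finally, let \(P\) be a closed term of type \(\tau\). For every typable closed
term \(t\), the term \((\lambda v.P)\,t\) has type \(\tau\), and its size exceeds
that of \(t\) by a constant. A bounded shift of \(n\) is absorbed by the error
term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
(a) We may assume that \(\eta\) is small. Call \(x\) \emph{large} if
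\(a_x\ge\Lambda^{1-\alpha}\). A vector that satisfies \eqref{eq:budget} and has at
most \((\frac13-\frac\eta2)k\) large entries has
\[
\prod_x\omega_\alpha(a_x)\ge\Lambda^{-k/3+\alpha\eta k/2}\,C^{-k}.
\]
By \eqref{eq:omega}, there are at most
\((CC_\alpha)^k\Lambda^{k/3-\alpha\eta k/2}\) such vectors. Compare
Lemmas~\ref{lem:loose} and~\ref{lem:tight} with Proposition~\ref{prop:lower}. With
probability tending to \(1\), every typing of the term is tight and has
\(k_1>(\frac13-\frac\eta2)k\) large variables.

Let \(k_2\) be the number of variables that are neither large nor of type
\(\sigma\). As in \eqref{eq:children}, each large variable supplies exact trees
of weight \(\frac3{4k}(2-o(1))\) whose type is not \(\sigma\). Each of the \(k_2\)
variables supplies at least \(\frac3{4k}\). The total is at most
\(1-p=\frac12+o(1)\), so
\[
2k_1+k_2\le(\tfrac23+o(1))k .
\]
Hence \(k_1\le(\frac13+o(1))k\), and \(k_1+k_2\) lies between
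\((\frac13-\frac\eta2)k\) and \((\frac13+\frac\eta2+o(1))k\). This proves (a).

(b) Colour the types by their class, and take all lengths equal to \(J\). There
are at most \(C^{kJ}=e^{o(N)}\) such sketches. The number of pieces \(m(t)\)
differs by \(O(kJ)=o(N)\) from the number of arguments of index greater than
\(J\). Fix \(\xi\) with \(|\xi|\le10^{-3}\), and put
\[
z=\tfrac34+\xi,\qquad
y^{-1}=2-2\sqrt{1-z}+K\nu^{-18}=1+2\xi+O(\xi^2)+o(1).
\]
By Lemma~\ref{lem:quad}, Proposition~\ref{prop:code} applies to every one of these
sketches. So the number of typable terms with \(m(t)=m\) is at most
\[
e^{o(N)}y^{-m}(k/z)^N
=\Bigl(\frac{4k}3\Bigr)^N
\exp\Bigl(2\xi\bigl(m-\tfrac23N\bigr)+O(\xi^2N)+o(N)\Bigr).
\]
Suppose that \(|m-\frac23N|\ge\eta N/2\). Take \(|\xi|\) small in terms of
\(\eta\), with the sign opposite to that of \(m-\frac23N\). The bound is then
exponentially smaller in \(N\) than the lower bound of
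Proposition~\ref{prop:lower}. Summing over \(m\) proves (b).

For a uniform typable term of size \(n\), condition on \(k\). By
\eqref{eq:outside}, \(k/k_0\) lies in \([1/r_0,r_0]\) with probability tending to
\(1\), and the estimates above are uniform in that range.
\end{proof}

\section{Conclusion and conjectures}\label{sec:open}

With \(k\) variables available, an untyped term has about \(4k\) choices per
occurrence, and a typable term has about \(4k/3\). The constant comes from the
equation \(z=1-\frac14\), where \(\frac14\) is the largest value of
\(\sum_\tau T_\tau T_{\dom\tau}\) for a probability distribution on a forest.
Many typings come close to this maximum. The factor \((\log\nu)^{k/3}\) counts
them: one third of the variables can each choose an arity among about
\(\log\nu\) values.

Theorem~\ref{thm:intro} is not an asymptotic equivalent, since it leaves a factor
\(e^{O(n/\log n)}\) undetermined. The positions of the abstractions and the
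contents of the private slots enter our bounds at that order. We expect the next
term to exist.

\begin{conjecture}
There is a constant \(c\) such that, as \(\nu\to\infty\) with \(N=o(k^2)\),
\[
S(N,k)=\Bigl(\frac{4k}3\Bigr)^N(\log\nu)^{k/3}\,e^{(c+o(1))k}.
\]
\end{conjecture}

Theorem~\ref{thm:shape} locates the large arities only on a logarithmic scale. In
the construction of Section~\ref{sec:lower}, a variable of arity \(a\) is fully
applied on the order of \(\nu2^{-a}\) times. Arities should therefore be visible
in the term exactly up to \(\log_2\nu\), which suggests the following law.

\begin{conjecture}
In the setting of Theorem~\ref{thm:shape}, take the principal typing of the
random term. The empirical distribution of \(a(\Gamma(x))/\log_2\nu\), over the
variables whose type is not \(\sigma\), converges in probability to the uniform
law on \([0,1]\).
\end{conjecture}

\begin{thebibliography}{99}

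\bibitem{AKST}
K.~Asada, N.~Kobayashi, R.~Sin'ya and T.~Tsukada,
Almost every simply typed lambda-term has a long beta-reduction sequence,
\emph{Log. Methods Comput. Sci.} 15(1) (2019).

\bibitem{BGLZ}
M.~Bendkowski, K.~Grygiel, P.~Lescanne and M.~Zaionc,
Combinatorics of \(\lambda\)-terms: a natural approach,
\emph{J. Logic Comput.} 27 (2017).

\bibitem{B26}
O.~Bodini,
Asymptotics of linear normal lambda terms: WKB structure, Airy turning point and
a positive recurrence, arXiv:2611.24442 (2026).

\bibitem{BGGJ13}
O.~Bodini, D.~Gardy, B.~Gittenberger and A.~Jacquot,
Enumeration of generalized \(BCI\) lambda-terms,
\emph{Electron. J. Combin.} 20(4) (2013), P30.

\bibitem{BGJ13}
O.~Bodini, D.~Gardy and A.~Jacquot,
Asymptotics and random sampling for \(BCI\) and \(BCK\) lambda terms,
\emph{Theoret. Comput. Sci.} 502 (2013), 227--238.

\bibitem{David}
R.~David, K.~Grygiel, J.~Kozik, C.~Raffalli, G.~Theyssier and M.~Zaionc,
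Asymptotically almost all \(\lambda\)-terms are strongly normalizing,
\emph{Log. Methods Comput. Sci.} 9(1:02) (2013), 1--30.

\bibitem{GL13}
K.~Grygiel and P.~Lescanne,
Counting and generating lambda terms,
\emph{J. Funct. Programming} 23 (2013), 594--628.

\bibitem{Hindley}
J.~R.~Hindley,
\(BCK\)-combinators and linear \(\lambda\)-terms have types,
\emph{Theoret. Comput. Sci.} 64 (1989), 97--105.

\bibitem{MS}
T.~S.~Motzkin and E.~G.~Straus,
Maxima for graphs and a new proof of a theorem of Tur\'an,
\emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{Tarau}
P.~Tarau,
A hiking trip through the orders of magnitude: deriving efficient generators for
closed simply-typed lambda terms and normal forms,
in \emph{Logic-Based Program Synthesis and Transformation (LOPSTR 2016)},
Springer, 2017.

\end{thebibliography}

\end{document}
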